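\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[left=3.2cm,right=3.2cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{clm}[prop]{Claim}
\newtheorem{obs}[prop]{Observation}
\newtheorem{prob}[prop]{Problem}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\nm}{\mf{nm}(\kappa)}
\newcommand{\nonM}{\operatorname{non}(\mc M_\kappa)}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\hgt}{ht}

\title[Eventually different families and category]{Eventually different families, cofinitary groups and category at uncountable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

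\begin{document}

\begin{abstract}
Prompted by a theorem and two questions of V. Fischer and D. T. Soukup, we compute almost disjointness numbers of functions on an uncountable regular cardinal $\kappa$. Let $\nm$ be the least size of a family in $\kappa^\kappa$ with no eventually different function. We show in ZFC that $\mf a_e(\kappa)=\kappa^+$, $\mf a_p(\kappa)=\kappa^+$ and $\nm=\kappa^+$ are equivalent, and imply $\mf a_g(\kappa)=\kappa^+$. We then go past $\kappa^+$: if $\kappa^{<\kappa}=\kappa$ and $\mf b(\kappa)=\nonM$, then $\mf a_e(\kappa)=\mf a_p(\kappa)=\mf a_g(\kappa)=\nonM$, whatever this value is. If $0^\#$ does not exist, the same equalities hold at every strongly inaccessible $\kappa$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about small maximal families of eventually different functions and permutations, and small maximal cofinitary groups, on an uncountable regular cardinal $\kappa$. Fischer and Soukup \cite[Theorem 2.1]{FS}, extending \cite{BHZ,Hy,RS}, proved that if $\kappa=\lambda^+$ and $\mf b(\kappa)=\kappa^+$ then $\mf a_e(\kappa)=\mf a_p(\kappa)=\kappa^+$, and that $\mf a_g(\kappa)=\kappa^+$ as well provided $2^{<\lambda}=\lambda$. They asked whether one needs $\kappa$ to be a successor, and whether one needs $2^{<\lambda}=\lambda$. Their method, like the earlier ones, is tied to the value $\kappa^+$, since each step of the recursion lists all previous steps in type $\kappa$.

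Section \ref{sec:graphs} gives lower bounds and reduces all our constructions to a problem on graphs. In Section \ref{sec:plus}, we determine for every uncountable regular $\kappa$ exactly when the conclusion of Fischer and Soukup holds: if and only if $\nm=\kappa^+$ (Theorem \ref{thm:plus}). At successors this says $\mf b(\kappa)=\kappa^+$, so no cardinal arithmetic is needed.

In Section \ref{sec:meagre}, we remove the restriction to $\kappa^+$. Our main result, Theorem \ref{thm:main}, gives
\[\mf a_e(\kappa)=\mf a_p(\kappa)=\mf a_g(\kappa)=\nonM\]
whenever $\kappa^{<\kappa}=\kappa$ and $\mf b(\kappa)=\nonM$, and also for all strongly inaccessible $\kappa$ if $0^\#$ does not exist. In contrast, on $\omega$ template iterations give $\operatorname{non}(\mc M)<\mf a_g$ without large cardinals \cite{Br}.

We were not able to remove the assumption on $0^\#$ from the last result. This and two other problems close the paper.

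\section{Cofinitary groups and graphs}\label{sec:graphs}

\subsection*{Some background}
Throughout, $\kappa$ is uncountable and regular, and \emph{eventually} means for all large enough $\alpha<\kappa$. Two partial functions on $\kappa$ \emph{meet} if they agree at $\kappa$ points; otherwise they are \emph{eventually different}. A group of permutations of $\kappa$ is \emph{cofinitary} if its members are pairwise eventually different. We use the following invariants.
\begin{enumerate}[(i)]
\item $\mf a_e(\kappa)$, $\mf a_p(\kappa)$ and $\mf a_g(\kappa)$ are the least sizes of, respectively, a maximal eventually different family in $\kappa^\kappa$, a maximal eventually different family of permutations, and a maximal cofinitary group.
\item $\mf b(\kappa)$ is the least size of a subset of $\kappa^\kappa$ with no upper bound under eventual domination.
\item $\nm$, written $\mf b_\kappa(\neq^*)$ in \cite{BBFM}, is the least size of an $F\subseteq\kappa^\kappa$ such that every $h\in\kappa^\kappa$ meets a member of $F$.
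\item $\nonM$ is the least size of a non-meagre subset of $\kappa^\kappa$. The basic open sets are $[s]=\{z:s\subseteq z\}$ for $s\in\kappa^{<\kappa}$, and a meagre set is a union of $\kappa$ nowhere dense sets.
\end{enumerate}
Clearly $\kappa^+\le\mf b(\kappa)\le\nm\le\nonM$ and $\nm\le\mf a_e(\kappa)$. If $\kappa=\lambda^+$ then $\nm=\mf b(\kappa)$, because the region below a function is covered by $\lambda$ graphs \cite{Hy}. If $\kappa$ is strongly inaccessible then $\nm=\nonM$ \cite{BHZ}; see also \cite{BBFM}. By Cummings and Shelah \cite{CS}, there is a \emph{club-unbounded} family of size $\mf b(\kappa)$: every function is exceeded on a stationary set by one of its members.

A \emph{slalom} is a map $\varphi:\kappa\to\mc P(\kappa)$ with $|\varphi(\alpha)|\le|\alpha|+\aleph_0$. A function $H$ \emph{avoids} $\varphi$ if eventually $H(\alpha)\notin\varphi(\alpha)$. The next two results follow the countable case (see \cite{BSZ}), and we claim no novelty for them.

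\begin{lemma}\label{lm:slalom}
If $\kappa$ is a successor or $\kappa^{<\kappa}=\kappa$, then any family of fewer than $\nm$ slaloms is avoided by one function.
\end{lemma}
\begin{proof}
For successor $\kappa$, dominate the functions $\alpha\mapsto\sup\varphi(\alpha)$. If $\kappa^{<\kappa}=\kappa$, code sequences by ordinals, and for infinite $\alpha$ write $\varphi(\alpha)\subseteq\{\varphi(\alpha,\xi):\xi<\alpha\}$. Choose $e$ on the pairs $\xi<\alpha<\kappa$ so that, for each given $\varphi$, the value $e(\alpha,\xi)$ is the $\xi$th term of $\varphi(\alpha,\xi)$ for fewer than $\kappa$ pairs. Let $H(\alpha)$ code $(e(\alpha,\xi))_{\xi<\alpha}$.
\end{proof}

\begin{prop}\label{prop:lower}
We always have $\nm\le\mf a_p(\kappa)$. If $\kappa$ is a successor or $\kappa^{<\kappa}=\kappa$, then also $\nm\le\mf a_g(\kappa)$.
\end{prop}
\begin{proof}
Let $F$ be a set of fewer than $\nm$ permutations. Fix an injection $(x,v)\mapsto\langle x,v\rangle$ of $\kappa^2$ into $\kappa$ with $\langle x,v\rangle>x$. There is $e\in\kappa^\kappa$ such that eventually $\langle x,e(x)\rangle\ne\pi^{\pm1}(x)$, for each $\pi\in F$. Repeatedly match the least unmatched $x$ with $\langle x,e(x)\rangle$. The resulting involution meets no member of $F$.

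Now let $G$ be cofinitary with $|G|<\nm$, and let $H$ avoid the slaloms $\gamma\mapsto a[\gamma]$ for $a\in G$. We may assume $H(\gamma)\ge\gamma$ for all $\gamma$. At step $\xi<\kappa$, take the least unmatched point $x_\xi$ and some $\gamma_\xi$ above $x_\xi$ and all matched points, and match $x_\xi$ with $y_\xi=H(\gamma_\xi)$. This defines an involution $g$ without fixed points.

Consider $w=a_ng\cdots a_1g$ with $n\geq1$ and $a_i\in G\setminus\{\mathrm{id}\}$. The evaluation of $w$ at a fixed point runs cyclically through $n$ pairs $\{x_\xi,y_\xi\}$. For the largest $\xi$ that occurs, some $a_i^{\pm1}$ either fixes $y_\xi$ or maps it below $\gamma_\xi$. This bounds $\xi$, so $w$ has fewer than $\kappa$ fixed points. Every element of the free product $G*\langle g\rangle$ is conjugate to such a word, to $g$, or to a member of $G$. Hence $\langle G,g\rangle$ is cofinitary and $g\notin G$.
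\end{proof}

\subsection*{From graphs to groups}
Call $h\in\kappa^\kappa$ \emph{proper} if all its fibres have size $<\kappa$. A cofinitary group $G$ is \emph{strongly maximal} if every proper function meets a member of $G$. Such a group is a maximal cofinitary group and a maximal eventually different family of permutations. Together with the constant functions, it is also a maximal eventually different family in $\kappa^\kappa$. So we have:

\begin{obs}\label{obs:strong}
If there is a strongly maximal group of size $\theta\ge\kappa$, then $\mf a_e(\kappa)$, $\mf a_p(\kappa)$ and $\mf a_g(\kappa)$ are at most $\theta$.
\end{obs}

All our graphs have vertex set $\kappa$ and countable degrees, so their components are countable. For a family $(\Gamma_i)_{i\in I}$ of graphs and $K\subseteq I$, let $\Gamma_K=\bigcup_{i\in K}\Gamma_i$.

\begin{dfn}
The family is \emph{almost acyclic} if, for every finite $K$, one can delete fewer than $\kappa$ edges from each $\Gamma_i$, $i\in K$, so that these graphs become edge-disjoint and their union is a forest. The family \emph{catches} $h$ if, for some finite $K$, there are $\kappa$ many $x$ such that $x$ and $h(x)$ lie in the same component of $\Gamma_K$.
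\end{dfn}

\begin{lemma}\label{lm:graphs}
Let $\theta\ge\kappa$. Suppose that an almost acyclic family of $\theta$ graphs catches every proper function, and that $\theta$ of the graphs have no isolated vertex. Then there is a strongly maximal group of size $\theta$.
\end{lemma}
\begin{proof}
Split the family into $\theta$ countable subfamilies, each containing infinitely many graphs without isolated vertices, and let $\Delta_k$ ($k<\theta$) be their unions. As $\cf(\kappa)>\omega$, the family $(\Delta_k)_{k<\theta}$ is almost acyclic, and fewer than $\kappa$ vertices have finite degree in $\Delta_k$. Discard the components of $\Delta_k$ containing such vertices.

Colour the edges of each remaining component with $\omega$ colours, so that every vertex is on exactly one edge of each colour. This takes $\omega$ steps, each colouring one edge. An uncoloured edge can be given a new colour, and a vertex missing colour $n$ can receive it on an edge to a neighbour not yet touched. Let $g_{k,n}$ swap the ends of the edges of colour $n$ in $\Delta_k$ and fix the discarded vertices. Let $G$ be generated by these involutions.

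Fix a finite $K\subseteq\theta$. All but fewer than $\kappa$ components of $\Delta_K$ are trees in which no vertex was discarded for any $k\in K$ and each edge belongs to just one $\Delta_k$, $k\in K$. On such a component, a non-empty word in the $g_{k,n}$ ($k\in K$) with no two consecutive letters equal traces a walk without backtracking, and so has no fixed point. Hence $G$ is cofinitary of size $\theta$. Moreover, these components are orbits of the countable group $\langle g_{k,n}:k\in K,\ n<\omega\rangle$. So a function caught by $\Delta_K$ meets a member of that group.
\end{proof}

\section{Maximal families of size $\kappa^+$}\label{sec:plus}

\begin{thm}\label{thm:plus}
For every uncountable regular $\kappa$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\nm=\kappa^+$;
\item $\mf a_e(\kappa)=\kappa^+$;
\item $\mf a_p(\kappa)=\kappa^+$;
\item there is a strongly maximal group of size $\kappa^+$.
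\end{enumerate}
They imply $\mf a_g(\kappa)=\kappa^+$, and are equivalent to it if $\kappa$ is a successor or $\kappa^{<\kappa}=\kappa$.
\end{thm}

This contains \cite[Theorem 2.1]{FS} and removes its hypothesis $2^{<\lambda}=\lambda$. For limit $\kappa$, it shows that $\mf b(\kappa)=\kappa^+$ gives the conclusion of that theorem precisely when it gives $\nm=\kappa^+$. The comparison of these two cardinals at inaccessibles was raised in \cite[Question 20]{BBFM}, and we do not study it here.

The proof uses the pressing down argument of \cite{RS,FS}, together with the next lemma. Onto maps were linked to eventual difference by Guzm\'an \cite{Gu}.

\begin{lemma}\label{lm:onto}
If $\mf b(\kappa)=\kappa^+$, there are $c_\gamma\in\kappa^\kappa$ $(0<\gamma<\kappa^+)$ such that for every $B\in[\kappa]^\kappa$ some $c_\gamma$ maps $B$ onto $\kappa$.
\end{lemma}

We first derive the theorem.

\begin{proof}[Proof of Theorem \ref{thm:plus}]
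By Section \ref{sec:graphs}, it suffices to prove (d) from (a). We have $\mf b(\kappa)=\kappa^+$. Let $F$ witness (a), and let $F'$ consist of all $f\circ c_\gamma$ with $f\in F$.

Every partial function $q$ of size $\kappa$ meets a member of $F'$. Indeed, take $c_\gamma$ mapping the domain of $q$ onto $\kappa$, and points $\beta_\xi$ in this domain with $c_\gamma(\beta_\xi)=\xi$. If $f\in F$ meets $\xi\mapsto q(\beta_\xi)$, then $f\circ c_\gamma$ meets $q$. For injective $q$, apply this to $q$ to get $f_0\in F'$, and then to $(q\cap f_0)^{-1}$ to get $f_1\in F'$. We see that every proper function meets a member of
\[\mc P=\{f_0\cap f_1^{-1}:f_0,f_1\in F'\},\]
a family of at most $\kappa^+$ partial injections.

Let $(p_j,b_j)$, $0<j<\kappa^+$, list all pairs from $\mc P$ and a club-unbounded family of size $\kappa^+$. Fix surjections $e_j:\kappa\to j$. We define an almost acyclic family $(\Gamma_j)_{j<\kappa^+}$, starting with any perfect matching $\Gamma_0$.

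At stage $j$, take a club $C_j$ containing $0$ such that each $\delta\in C_j$ is closed under $b_j$, and no edge of $\Gamma_{e_j[\delta]}$ joins a point below $\delta$ to a point at or above $\delta$. The intervals $I_\delta=[\delta,\min(C_j\setminus(\delta+1)))$, $\delta\in C_j$, are the \emph{blocks}. Each $I_\delta$ is a union of components of $\Gamma_{e_j[\delta]}$, which we call \emph{cells}. Below, a forest has no loops or parallel edges. Choose:
\begin{itemize}
\item a maximal set $E_j$ of pairs $\{x,p_j(x)\}$, each inside a block, which forms a forest when the cells are contracted;
\item a perfect matching $N_j$ of $\kappa$ which forms a forest when the blocks are contracted.
\end{itemize}
To get $N_j$, repeatedly match the least unmatched point with a point in a block above it and above everything used so far. Let $\Gamma_j=E_j\cup N_j$. This is a forest after the cells are contracted.

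Given a finite $K\subseteq j$, take $\delta\in C_j$ with $K\subseteq e_j[\delta]$. Every edge of $\Gamma_K$ with both ends at or above $\delta$ lies inside a cell. So if we delete the edges with an end below $\delta$, and those given by the inductive hypothesis for $K$, then the graphs indexed by $K\cup\{j\}$ become edge-disjoint and their union is a forest.

Finally, let $h$ be proper and let $p\in\mc P$ meet $h$. For $\delta<\kappa$, pick $x_\delta\ge\delta$ with $p(x_\delta)=h(x_\delta)\ge\delta$. There is $j$ such that $p_j=p$ and $\max\{x_\delta,h(x_\delta)\}<b_j(\delta)$ for stationarily many $\delta\in C_j$. For such $\delta$, both points lie in $I_\delta$. By the maximality of $E_j$, they are connected in $\Gamma_j\cup\Gamma_{e_j[K_\delta]}$ for a finite $K_\delta\subseteq\delta$. By Fodor's lemma, $K_\delta$ is constant on a stationary set. So $h$ is caught, and Lemma \ref{lm:graphs} gives (d).
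\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:onto}]
Since $\kappa$ is regular, there is a colouring $d:[\kappa^+]^2\to\kappa$ which takes every value on $\{(i,\gamma)\in I\times J:i<\gamma\}$ for all unbounded $I,J\subseteq\kappa^+$; see \cite{RT}. So, for each unbounded $I$, we have $\{d(i,\gamma):i\in I\cap\gamma\}=\kappa$ for all large $\gamma$.

Let $(b_i)_{i<\kappa^+}$ be club-unbounded, and fix surjections $e_i:\kappa\to i$ for $i>0$. Put
\[R_i(\delta)=\{\beta:\delta\le\beta<b_i(\delta)\text{ and }b_k(\delta)\le\beta\text{ for all }k\in e_i[\delta]\}.\]
For $B\in[\kappa]^\kappa$, let $I_B$ be the set of $i>0$ such that $B\cap R_i(\delta)\ne\emptyset$ for stationarily many $\delta$. This set is unbounded. Indeed, given $\gamma>0$, pick $g(\delta)\in B\setminus\delta$ above all $b_k(\delta)$, $k\in e_\gamma[\delta]$. Let $i$ be least such that $g<b_i$ on a stationary set. Then $i\ge\gamma$, and a diagonal intersection of clubs shows that $i\in I_B$.

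For $\gamma>0$, take a club $C$ such that for all $\delta\in C$ and $i\in e_\gamma[\delta]\setminus\{0\}$, the ordinal $\delta$ is closed under $b_i$ and $e_\gamma[\delta]\cap i\subseteq e_i[\delta]$. The sets $R_i(\delta)$, for these $\delta$ and $i$, are pairwise disjoint. Let $c_\gamma$ be $d(i,\gamma)$ on $R_i(\delta)$, and $0$ elsewhere. Then $c_\gamma[B]\supseteq\{d(i,\gamma):i\in I_B\cap\gamma\}$, which equals $\kappa$ for large $\gamma$.
\end{proof}

\section{Maximal families and the meagre ideal}\label{sec:meagre}

\begin{thm}\label{thm:main}
Suppose that $\kappa^{<\kappa}=\kappa>\omega$, and that either
\begin{enumerate}
\item $\mf b(\kappa)=\nonM$, or
\item $\kappa$ is strongly inaccessible and $0^\#$ does not exist.
\end{enumerate}
Then $\mf a_e(\kappa)=\mf a_p(\kappa)=\mf a_g(\kappa)=\nonM$.
\end{thm}

We assume $\kappa^{<\kappa}=\kappa$ for the rest of the section. Let $\mathbb C=\kappa^{<\kappa}$ be $\kappa$-Cohen forcing. It has size $\kappa$, is ${<}\kappa$-closed, and preserves cofinalities. If $s$ forces $\dot g\in\kappa^\kappa$, an \emph{interpretation} of $\dot g$ below $s$ is a ground model function whose values are decided along an increasing $\kappa$-sequence of extensions of $s$.

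For $W,W'\subseteq\kappa\times\kappa$, write $W'\subseteq^*W$ if $W'\setminus W\subseteq\gamma\times\kappa$ for some $\gamma<\kappa$. Functions and slaloms are viewed as subsets of $\kappa\times\kappa$. A \emph{solution} of a family $\mc W$ of such sets is a $g\in\kappa^\kappa$ with $g\subseteq^*W$ for all $W\in\mc W$.

\begin{dfn}
Let $\theta>\kappa$ be a cardinal. A sequence $(f_i)_{i<\theta}$ of distinct members of $\kappa^\kappa$ is \emph{rigid} if for every limit $\delta\le\theta$ there is a family $\mc W_\delta$ of at most $\theta$ subsets of $\kappa\times\kappa$ such that
\begin{enumerate}[(a)]
\item for each $W\in\mc W_\delta$, we have $f_j\subseteq^*W$ for all large enough $j<\delta$;
\item $\mathbb C$ forces that $\mc W_\delta$ has no solution.
\end{enumerate}
\end{dfn}

Theorem \ref{thm:main} is a consequence of three statements.

\begin{prop}\label{prop:group}
If $\nonM\le\theta<2^\kappa$ and there is a rigid sequence of length $\theta$, then there is a strongly maximal group of size $\theta$.
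\end{prop}

\begin{prop}\label{prop:chain}
If $\theta>\kappa$ is a cardinal, every $<^*$-increasing sequence of length $\theta$ in $\kappa^\kappa$ is rigid.
\end{prop}

\begin{prop}\label{prop:sharp}
If $\kappa$ is strongly inaccessible, $0^\#$ does not exist and $\nonM>\kappa^+$, then there is a rigid sequence of length $\nonM$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In both cases $\nm=\nonM$, so Proposition \ref{prop:lower} gives the lower bounds. The upper bounds are trivial if $\nonM=2^\kappa$. Otherwise, by Observation \ref{obs:strong} and Proposition \ref{prop:group}, we only need a rigid sequence of length $\nonM$. In case (1), apply Proposition \ref{prop:chain} to an increasing sequence of length $\mf b(\kappa)$. In case (2), either (1) holds or Proposition \ref{prop:sharp} applies.
\end{proof}

Propositions \ref{prop:group} and \ref{prop:chain} also say something about the spectra.

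\begin{cor}
Let $\theta$ be a cardinal with $\nonM\le\theta<2^\kappa$. If $\kappa^\kappa$ has a $<^*$-increasing sequence of length $\theta$, then there are maximal eventually different families of functions and of permutations, and a maximal cofinitary group, all of size $\theta$.
\end{cor}

\subsection*{From rigid sequences to groups}
We code functions by their initial segments and then add correcting edges, as Horowitz and Shelah do in their Borel constructions on $\omega$ \cite{HS1,HS2}. Placing a non-meagre set of guesses on almost disjoint domains is an idea of Raghavan \cite{Ra}. Rigidity is what keeps the family small.

Let $T$ be the set of all $t:\beta+1\to\kappa$ with $\beta<\kappa$, and write $\hgt(t)=\beta$. For $f\in\kappa^\kappa$ let $T_f=\{t\in T:t\subseteq f\}$. A subset of $T$ is \emph{long} if $\hgt$ is unbounded on it.

\begin{lemma}\label{lm:ranks}
Let $(f_i)_{i<\theta}$ be rigid. There is a family $\mc R$ of at most $\theta$ functions $r:T\to\kappa$, with $r\le\hgt$ and $r$ bounded on every $T_{f_i}$, such that the following holds in any extension by $\mathbb C$. If all $r\in\mc R$ are bounded on $Z\subseteq T$, then for some $K\in[\theta]^{<\kappa}$ the set $Z\setminus\bigcup_{i\in K}T_{f_i}$ is not long.
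\end{lemma}
\begin{proof}
For $i<\theta$, let $r_i$ be $0$ on $T_{f_i}$ and equal to $\hgt$ elsewhere. For $W\in\bigcup_\delta\mc W_\delta$, let
\[r_W(t)=\sup\{\alpha\le\hgt(t):(\alpha,t(\alpha))\notin W\}.\]
Close these functions, together with $\hgt$, under finite minima. A resulting function is an \emph{$S$-rank}, for $S\subseteq\theta$, if it is bounded on $T_{f_i}$ for every $i\in S$. Let $\mc R$ be the set of $[0,\theta)$-ranks. Work in the extension, and let all members of $\mc R$ be bounded on $Z$.

We claim that every long $Z'\subseteq Z$ has a long intersection with some $T_{f_i}$. Let $\delta\le\theta$ be least such that some $[\delta,\theta)$-rank $r$ is unbounded on $Z'$. It exists because $\hgt$ is an $\emptyset$-rank, and $\delta>0$. Pick $t_\alpha\in Z'$ with $r(t_\alpha)\ge\alpha$, for $\alpha<\kappa$. If $i<\delta$ and $r'$ is an $[i,\delta)$-rank, then $\min(r,r')$ is an $[i,\theta)$-rank and hence bounded on $Z'$. So the values $r'(t_\alpha)$ are bounded.

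If $\delta$ were a limit, this would apply to $r'=r_W$ for all $W\in\mc W_\delta$, and $\alpha\mapsto t_\alpha(\alpha)$ would be a solution of $\mc W_\delta$. So $\delta=i+1$ for some $i$. Taking $r'=r_i$, we get $t_\alpha\in T_{f_i}$ eventually, as claimed.

Let $K$ be the set of $i$ with $Z\cap T_{f_i}$ long. By the claim, $Z\setminus\bigcup_{i\in K}T_{f_i}$ is not long. Suppose that $|K|\ge\kappa$. Then $\bigcup_{i\in K}T_{f_i}$ has an antichain of size $\kappa$. Indeed, either some $f_i$ ($i\in K$) has other $f_j$ ($j\in K$) branching off it at arbitrarily high levels, or each $f_i$ ($i\in K$) has an initial segment shared with no other $f_j$ ($j\in K$). Extend the $\xi$th member of this antichain to a member of $Z$ of height at least $\xi$. This gives a long antichain in $Z$, contrary to the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:group}]
Let $(f_i)_{i<\theta}$ be rigid, with $\mc R$ as in Lemma \ref{lm:ranks}. We build a family of graphs as in Lemma \ref{lm:graphs}.

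\medskip
\emph{The base graphs.} Fix an injection $t\mapsto v_t$ of $T$ into the successor ordinals below $\kappa$ with $v_t>\hgt(t)$. Declare $v_t$ to be a child of the vertex $\hgt(t)$. This makes $\kappa$ a forest, whose roots include all limit ordinals. Each vertex has finitely many ancestors, among which we count the vertex itself. A \emph{sibling class} is either the set of all roots or the set of children of one vertex.

Let $B_i=\{v_t:t\in T_{f_i}\}$, and let $\Gamma_i$ join each member of $B_i$ to its parent. All degrees in $\Gamma_i$ are $1$ or $2$. Two of these graphs share fewer than $\kappa$ edges.

We use the following functions $w:\kappa\to\kappa$, called \emph{weights}. For $r\in\mc R$, let $w_r(v_t)=r(t)$, and let $w_r$ be $0$ on roots. For a sibling class $S$, let $w_S$ be the identity on $S$ and $0$ elsewhere. There are at most $\theta$ weights, and each is bounded on every $B_i$.

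\medskip
\emph{The guessing graphs.} Fix an unbounded family $\mc B$ of size $\mf b(\kappa)\le\theta$, with $b(\gamma)\ge\gamma$ for all $b\in\mc B$ and $\gamma<\kappa$. It stays unbounded after forcing with $\mathbb C$. Otherwise each of its members would be dominated by one of $\kappa$ interpretations of a single name. For $b\in\mc B$ put $m_b(\alpha)=\min\{\gamma:b(\gamma)\ge\alpha\}$. This function tends to $\kappa$.

For each weight $w$ and each $b\in\mc B$, choose $Y_{w,b}\subseteq\kappa^\kappa$ of size at most $\theta$, so that these sets are pairwise disjoint and non-meagre in every basic open set. To do so, make $\kappa$ an abelian group. Take the subgroup of $\kappa^\kappa$ generated by a non-meagre set of size $\nonM$ and the eventually zero functions. It has $2^\kappa$ cosets, and any $\theta$ of them will do.

We read each term of a sequence in $\kappa^{\le\kappa}$ as a pair of ordinals, using a fixed bijection. Choose pairwise disjoint stationary sets $R_s$ ($s\in\mathbb C$) of limit ordinals, with $R_s$ above all ordinals in the pairs listed by $s$. For $z\in Y_{w,b}$, call the stage $\alpha<\kappa$ \emph{active} if $z(\alpha)=(x,y)$, where
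\[x\in R_{z\uhr\alpha}\quad\text{and}\quad y\text{ has an ancestor }v>x\text{ with }w(v)\ge m_b(\alpha).\]
Let $\Gamma_z$ consist of the edges $\{x,y\}$ at active stages. By the choice of the $R_s$, it is a matching.

\begin{clm}
The family of all $\Gamma_i$ and $\Gamma_z$ is almost acyclic.
\end{clm}
\begin{proof}
Fix a finite $K\subseteq\theta$ and finitely many $z$. Take $\alpha_0$ so large that their restrictions to $\alpha_0$ are distinct, and that $m_b(\alpha)>\sup w[B_i]$ for $\alpha\ge\alpha_0$, $i\in K$ and the finitely many pairs $(w,b)$ involved. Delete from each $\Gamma_z$ the edges of the stages below $\alpha_0$.

Consider a remaining edge $\{x,y\}$, with its ancestor $v$. The root $x$ is the minimum of its $\Gamma_K$-component. Since $v\notin\bigcup_{i\in K}B_i$, the $\Gamma_K$-component of $y$ consists of descendants of $v$, so its minimum exceeds $x$. Direct the edge from $x$ to $y$.

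A component of $\Gamma_K$ contains at most one root, and a root is the source of at most one remaining edge. So each component has at most one outgoing edge, and this edge leads to a component with a larger minimum. After contracting the components we therefore have no loops, parallel edges or cycles. It remains to delete the edges shared by two of the $\Gamma_i$, $i\in K$.
\end{proof}

\begin{clm}
This family catches every proper $h$.
\end{clm}
\begin{proof}
We attach a set $Z_s$ of vertices to each $s\in\mathbb C$. Call $s$ \emph{local} if some $x_s\in R_s$ is the root of $h(x_s)$. In this case let $Z_s$ be the finite set of ancestors of $h(x_s)$ other than $x_s$.

Suppose that $s$ is not local. As $h$ is proper, $h(x)\ge x$ on a club. For $x\in R_s$ in this club, $x$ is not an ancestor of $h(x)$. So $h(x)$ has a least ancestor $v(x)>x$, which is either a root or the child of a vertex below $x$. By Fodor's lemma, one sibling class contains $\kappa$ many of the $v(x)$. Let $Z_s$ be the set of these.

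In both cases, every $v\in Z_s$ is an ancestor of $h(x)$ for some $x\in R_s$ with $x<v$. Let $c\in\kappa^\kappa$ be $\mathbb C$-generic over $V$.

\smallskip
\emph{Case 1: some weight $w$ is unbounded on $\bigcup_{\alpha\ge\gamma}Z_{c\uhr\alpha}$ for every $\gamma<\kappa$.} Choose $g(\gamma)\ge\gamma$ so that $w$ takes a value at least $\gamma$ on $Z_{c\uhr g(\gamma)}$. Some $b\in\mc B$ satisfies $b(\gamma)\ge g(\gamma)$, and hence $m_b(g(\gamma))\le\gamma$, for unboundedly many $\gamma$. Thus the ground model set
\[D=\{s\in\mathbb C:w(v)\ge m_b(\operatorname{dom}s)\text{ for some }v\in Z_s\}\]
contains arbitrarily long initial segments of $c$. So there is $s_0$ such that every extension of $s_0$ has an extension in $D$.

Work in $V$. Each $s\in D$ can be extended by a term $(x,h(x))$ that meets the condition for an active stage with respect to $(w,b)$. Hence comeagre many $z\in[s_0]$ have $\kappa$ such terms. One of them lies in $Y_{w,b}$, and then $\Gamma_z$ catches $h$.

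\smallskip
\emph{Case 2: otherwise.} The weights $w_S$ show that each sibling class contains $Z_{c\uhr\alpha}$, with $c\uhr\alpha$ non-local, for only boundedly many $\alpha$. For $r\in\mc R$, the weight $w_r$ is bounded on each single $Z_s$, since $r\le\hgt$. So all $r\in\mc R$ are bounded on
\[Z=\Bigl\{t\in T:v_t\in\bigcup_{\alpha<\kappa}Z_{c\uhr\alpha}\Bigr\}.\]
By Lemma \ref{lm:ranks}, there are $K\in[\theta]^{<\kappa}$ and $\gamma<\kappa$ such that every member of $\bigcup_\alpha Z_{c\uhr\alpha}$ with parent at least $\gamma$ lies in $\bigcup_{i\in K}B_i$.

Each $B_i$ contains just one child of each vertex. So for non-local $c\uhr\alpha$, the set $Z_{c\uhr\alpha}$, which has size $\kappa$, consists of roots or of children of a vertex below $\gamma$. It follows that $c\uhr\alpha$ is eventually local. The points $x=x_{c\uhr\alpha}$ are distinct, so eventually $x\ge\gamma$, and then the path from $x$ to $h(x)$ lies in $\Gamma_K$. As $|K|<\kappa$, one finite $K_0\subseteq K$ serves for $\kappa$ many $x$. So $\Gamma_{K_0}$ catches $h$, and this is true in $V$ as well.
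\end{proof}

There are $\theta$ graphs in all, and the $\Gamma_i$ have no isolated vertices. Lemma \ref{lm:graphs} finishes the proof.
\end{proof}

\subsection*{Finding rigid sequences}
A family of subsets of $\kappa\times\kappa$ is \emph{downward directed} if any $\le\kappa$ of its members have a $\subseteq^*$-lower bound in the family. \emph{Upward directed} is defined dually.

\begin{lemma}\label{lm:abs}
Suppose that $\mc W$ is a union of at most $\kappa$ downward directed families and has no solution. Then $\mathbb C$ forces that it has no solution.
\end{lemma}
\begin{proof}
Suppose that $s_0$ forces $\dot g$ to be a solution. Say that $s$ \emph{secures} $W$ if, for some $\gamma$, it forces $\dot g\uhr[\gamma,\kappa)\subseteq W$. Let $\mc W'$ be one of the directed families and let $s_1\supseteq s_0$. We claim that some $s\supseteq s_1$ secures all of $\mc W'$. If not, choose for each $s\supseteq s_1$ a set $W_s\in\mc W'$ that $s$ does not secure, and let $W\in\mc W'$ be a lower bound of these. Some $s\supseteq s_1$ secures $W$, and therefore $W_s$, which is absurd.

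Now interpret $\dot g$ below $s_0$ along a sequence that meets these at most $\kappa$ dense sets. The interpretation is a solution in $V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
Let $(f_i)_{i<\theta}$ be increasing and let $\delta\le\theta$ be a limit. As $\cf(\kappa)>\omega$, the relation $<^*$ is well-founded on $(\kappa+1)^\kappa$. Let $f^*$ be a minimal strict upper bound of $\{f_i:i<\delta\}$ there. Let $\mc W_\delta$ consist of the sets
\[\{(\alpha,v):f_i(\alpha)<v<f^*(\alpha)\},\]
where $i$ runs through a cofinal subset of $\delta$ of size $\cf(\delta)$. Clause (a) holds, and by minimality there is no solution. The family is downward directed if $\cf(\delta)>\kappa$, and has size at most $\kappa$ otherwise. So Lemma \ref{lm:abs} gives (b).
\end{proof}

For Proposition \ref{prop:sharp}, we replace the well-foundedness of $<^*$ by the absence of long free sequences. For $X\subseteq\kappa$, let $\cl(X)$ be the set of ordinals definable in $L_\kappa$ from members of $X$. The next lemma belongs to the theory of the free subset problem; see Devlin and Paris \cite{DP}. We include a proof, modelled on the proof of Kunen's theorem on embeddings of $L$ in \cite[Chapter 18]{Je}.

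\begin{lemma}\label{lm:free}
If there is $u:\omega_1\to\kappa$ with $u(\xi)\notin\cl(\{u(\eta):\eta>\xi\})$ for all $\xi$, then $0^\#$ exists.
\end{lemma}
\begin{proof}
Call $u:A\to\lambda$ \emph{free in $L_\lambda$} if $A\subseteq\omega_1$ is uncountable and no value of $u$ is definable in $L_\lambda$ from later values. Let $\lambda$ be the least limit ordinal with such a function. For uncountable $B\subseteq A$, let $\|u\|_B$ be the rank of $u\uhr B$ under strict domination modulo countable sets. Choose $u:A\to\lambda$ free with $\|u\|_A$ minimal. The rank on a countable union is the minimum of the ranks on its uncountable pieces \cite{GH}. So the sets $B\subseteq A$ that are countable or have $\|u\|_B>\|u\|_A$ form a proper $\sigma$-ideal. Call their complements in $A$ \emph{large}.

For large $B$ and $\gamma<\lambda$, let $M(\gamma,B)$ be the Skolem hull of $\gamma\cup u[B]$ in $L_\lambda$, and let $j_{\gamma,B}$ be the inverse of its collapse. The function $j_{\gamma,B}^{-1}\circ u\uhr B$ is free in the collapse and is at most $u$ pointwise. By condensation and the minimality of $\lambda$, the map $j_{\gamma,B}$ sends $L_\lambda$ to $L_\lambda$. By the minimality of $\|u\|_A$, it fixes $u(\xi)$ for a large set of $\xi$.

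The map $j=j_{0,A\setminus\{\min A\}}$ is non-trivial; let $c$ be its critical point. Choose decreasing large sets $B_\beta$ ($\beta<\omega_1$), and put $c_\beta=j_{c,B_\beta}(c)$, so that
\begin{itemize}
\item $j$ fixes $u[B_0]$ pointwise;
\item $j_{c,B_\beta}$ and all $j_{c_\alpha,B_\beta}$ with $\alpha<\beta$ fix $u[B_{\beta+1}]$ pointwise.
\end{itemize}
Then $c_\beta$ is the least ordinal of $M(c,B_\beta)$ that is at least $c$. Since $j$ fixes this hull pointwise, $c_\beta>c$.

Let $\alpha<\beta$. The map $j_{c,B_\alpha}$ fixes $M(c,B_\beta)$ pointwise and sends $c$ to $c_\alpha$, so $c_\alpha<c_\beta$. No Skolem term with arguments in $c\cup u[B_\beta]$ takes a value in $[c,c_\beta)$. Applying $j_{c,B_\alpha}$ to this, we see that $M(c_\alpha,B_\beta)$ omits $[c_\alpha,c_\beta)$. Hence $j_{c_\alpha,B_\beta}$ sends $c_\alpha$ to $c_\beta$. It also fixes $c_\xi$ for $\xi<\alpha$ and for $\xi>\beta$. So the $c_\beta$ form an uncountable set of indiscernibles for $L_\lambda$, and $0^\#$ exists.
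\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\theta=\nonM=\nm$, and fix a non-meagre set $\{z_i:i<\theta\}$. We use two standard consequences of Jensen's covering theorem \cite{De}: if $\cf(\mu)>\kappa$ then $\cf([\mu]^\kappa,\subseteq)=\mu$, and $\square_\tau$ holds for singular $\tau$.

If $\cf(\mu)>\kappa$, then any family of at most $\mu$ slaloms extends to an upward directed family of at most $\mu$ slaloms. Indeed, for each member $\{\varphi_\xi:\xi<\kappa\}$ of a cofinal collection of subfamilies of size at most $\kappa$, add the slalom $\alpha\mapsto\bigcup_{\xi<\alpha}\varphi_\xi(\alpha)$. Repeat this $\kappa^+$ times.

We choose families $\mc U_j$ of slaloms and functions $f_j$, for $j<\theta$, such that:
\begin{enumerate}[(i)]
\item $|\mc U_j|<\theta$ and $z_j\in\mc U_j$;
\item if $i<j$ and $\varphi\in\mc U_i$, then both $\varphi$ and $\varphi\cup f_i$ belong to $\mc U_j$;
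\item $f_j$ avoids the slalom $\alpha\mapsto\cl(\varphi(\alpha))$ for every $\varphi\in\mc U_j$;
\item for limit $\delta<\theta$, the family $\mc U_{<\delta}=\bigcup_{j<\delta}\mc U_j$ is a union of at most $\kappa$ upward directed families.
\end{enumerate}
Given $\mc U_j$, Lemma \ref{lm:slalom} provides $f_j$. By (ii) and (iii), the $f_j$ are distinct.

Suppose first that $\theta$ is not the successor of a cardinal of cofinality at most $\kappa$. For $j<\theta$, the least cardinal $\mu_j\ge|j|$ of cofinality above $\kappa$ is then below $\theta$. Take $\mc U_j$ upward directed and of size at most $\mu_j$. This gives (iv).

Otherwise $\theta=\tau^+$, where $\cf(\tau)\le\kappa<\tau$. Here we use a familiar square argument; compare \cite{FuS}. Fix a $\square_\tau$-sequence $(C_j)$, with $C_j=\emptyset$ for non-limit $j$, and increasing regular cardinals $\tau_\xi>\kappa$ ($\xi<\cf(\tau)$) with supremum $\tau$. Build $\mc U_j$ as an increasing union of upward directed families $\mc U_{j,\xi}$ of size at most $\tau_\xi$, so that
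\[\mc U_{i,\xi}\subseteq\mc U_{j,\xi}\quad\text{whenever }i\in\acc(C_j)\text{ and }|C_j|\le\tau_\xi.\]
Clause (iv) is clear if $\cf(\delta)\le\kappa$. If $\cf(\delta)>\kappa$, then $|C_\delta|<\tau$. For each $\xi$ with $\tau_\xi\ge|C_\delta|$, the families $\mc U_{j,\xi}$ increase with $j\in\acc(C_\delta)$, so their union is upward directed. These unions cover $\mc U_{<\delta}$.

\medskip
We now check that $(f_j)_{j<\theta}$ is rigid. Let $\mc W_\theta$ consist of the complements of the $z_i$. Clause (a) follows from (i)--(iii). Suppose that some condition forces $\dot g$ to be a solution, and fix an interpretation of $\dot g$ below each extension of this condition. Each $z_i$ is eventually different from one of these $\kappa$ functions. So $\{z_i:i<\theta\}$ is meagre, a contradiction.

Let $\delta<\theta$ be a limit. Call a sequence $(g_\xi)_{\xi<\rho}$ in $\kappa^\kappa$, with $\rho\le\omega_1$, \emph{admissible} if for all $\varphi\in\mc U_{<\delta}$ and $\xi<\rho$ we have, eventually,
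\[g_\xi(\alpha)\notin\cl\bigl(\varphi(\alpha)\cup\{g_\eta(\alpha):\xi<\eta<\rho\}\bigr).\]
Since $\cl$ has finite character and $\kappa>\omega_1$, admissibility is preserved at limit lengths. No admissible sequence has length $\omega_1$, since its values at one large $\alpha$ would contradict Lemma \ref{lm:free}. So there is a countable, possibly empty, admissible sequence $(g_\xi)_{\xi<\rho}$ with no admissible proper end-extension.

For $\varphi\in\mc U_{<\delta}$, let $W_\varphi$ be the set of all $(\alpha,v)$ such that $v\notin\cl(\varphi(\alpha))$ and
\[g_\xi(\alpha)\notin\cl\bigl(\varphi(\alpha)\cup\{v\}\cup\{g_\eta(\alpha):\xi<\eta<\rho\}\bigr)\quad\text{for all }\xi<\rho.\]
Let $\mc W_\delta$ be the family of these sets. If $j<\delta$ and $\varphi\in\mc U_j$, then $f_j\subseteq^*W_\varphi$, by (iii) and by admissibility for $\varphi\cup f_j\in\mc U_{<\delta}$. This proves (a). A solution of $\mc W_\delta$ would extend our sequence, so there is none. Finally, $\varphi\mapsto W_\varphi$ reverses $\subseteq^*$, so (iv) and Lemma \ref{lm:abs} give (b).
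\end{proof}

\section{Questions}

The statement we would most like to have is Theorem \ref{thm:main}(2) in ZFC. Our construction of a rigid sequence depends on Lemma \ref{lm:free}, and large cardinals provide long free sequences.

\begin{prob}
Is $\mf a_e(\kappa)=\mf a_p(\kappa)=\mf a_g(\kappa)=\nonM$ for every strongly inaccessible $\kappa$?
\end{prob}By Proposition \ref{prop:group}, it would suffice to find a rigid sequence of length $\nonM$. The next problem is the analogue for functions of a question in \cite{RS}.

\begin{prob}
If $\kappa$ is a successor and $\mf b(\kappa)=\kappa^{++}$, must $\mf a_e(\kappa)=\kappa^{++}$?
\end{prob}

In a counterexample, either $\kappa^{<\kappa}>\kappa$ or $\nonM>\kappa^{++}$.

\begin{prob}
Is $\nm\le\mf a_g(\kappa)$ when $\kappa$ is weakly inaccessible and $\kappa^{<\kappa}>\kappa$?
\end{prob}

A positive answer would add $\mf a_g(\kappa)=\kappa^+$ to the equivalences of Theorem \ref{thm:plus} for all uncountable regular $\kappa$.

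\end{document}
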